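# A short proof of the 9k kernel for planar nonseparating independent set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kowalik and Mucha proved that Planar Nonseparating Independent Set has a kernel with at most $9k$ vertices, computable in linear time. We give a self-contained proof in which the size bound is one induction with three short cases. A refinement of the same induction gives an $8k$ kernel and makes the underlying extremal bound sharp.

## 1. Introduction

Graphs are finite and simple, and parallel edges created by contractions are merged. We write $|G|$ for the number of vertices of $G$. A *$d$-vertex* is a vertex of degree $d$.

A *nonseparating independent set* (NSIS) of $G$ is an independent set $I$ such that $G-I$ is connected. Equivalently, its complement is a connected vertex cover. Let $\nu(G)$ be the largest size of an NSIS. Given a planar graph $G$ and a parameter $k$, the problem *Planar NSIS* asks whether $G$ has an NSIS of size at least $k$.

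Call a graph *reduced* if it is connected, has at least two vertices, and has no separator consisting only of 2-vertices. The main theorem of Kowalik and Mucha [6], and the extremal bound behind it, are as follows.

**Theorem 1.** There is a linear-time algorithm that, given an instance $(G,k)$ of Planar NSIS, either decides it or returns an equivalent planar instance $(G',k')$ with $k'\le k$ and $|G'|<9k'$.

**Theorem 2.** Every reduced planar graph $G$ satisfies $\nu(G)\ge |G|/9$.

Planarity is left implicit in the statement of Theorem 2 in [6]. Complete graphs show that it cannot be dropped.

**Previous work.** The proof in [6] grows a spanning tree with many leaves by a variant of the Kleitman–West method [5]. The leaves induce an outerplanar graph, and 3-colouring it gives the constant 12. To reach 9, the authors impose three priority rules on the growth, divide the process into runs, and charge disjoint cycles of leaves to these runs. They then prove, by a five-case analysis, a separate theorem relating independent sets to cycle packings in outerplanar graphs. I know of no later simplification or smaller constant.

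For connected cubic graphs more is known. There $\nu$ equals the maximum genus (Huang and Liu [4]), which is at least a quarter of the cycle rank (Chen, Kanchi and Kanevsky [2]). This gives $\nu(G)\ge(|G|+2)/8$. We do not use these results.

**What is new.**

* Sections 2 and 3 prove Theorems 1 and 2 in full. The spanning tree analysis and the cycle packing theorem are both replaced by Lemma 3. Instead of choosing the independent set after building a tree, we choose it as we go and pay a fixed price for each neighbour it excludes. The preprocessing is one round of bridge contractions.
* Section 4, which is not needed for Theorems 1 and 2, proves the sharp bound $\nu(G)\ge(|G|+2)/8$ for all reduced planar graphs. This gives an $8k$ kernel.

**Tools and credit.** We use two textbook facts. First, a graph that stays planar when a universal vertex is added is outerplanar, and hence 3-colourable. Second, the bridges of a graph can be found in linear time.

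Growing a connected set under an amortized count goes back to [5]. The use of outerplanarity, and the aim of eliminating separators of 2-vertices by contraction, come from [6]. Lemma 4 is a simultaneous version of a rule for 2-vertices due to Wang, Yang, Guo and Chen [8]; see also [7, Rule 3].

## 2. The extremal bound

### Patches

A *patch* $P$ consists of a graph $H$, possibly empty or disconnected, a set $A\subseteq V(H)$ of *anchors*, and an integer number $t(v)\ge0$ of *tokens* on each vertex $v$, such that:

* **(P1)** the graph $H^+$, obtained from $H$ by adding a vertex $r$ adjacent to exactly the anchors, is connected and planar;
* **(P2)** $\deg_H(v)+t(v)\ge3$ for every vertex $v\notin A$.

A *solution* of $P$ is an independent set $I\subseteq V(H)$ that carries no tokens and leaves $H^+-I$ connected. Informally, $r$ represents a connected set of vertices that we have decided not to choose, and a token records a neighbour that has already been chosen.

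Let $s(P)$ be the largest size of a solution, and let $t(H)$ be the total number of tokens. Define
$$\sigma(P)=c\,s(P)+3\,t(H)-|H|,$$
where $c=9$ until Section 4. An *outer neighbour* of an anchor is a neighbour in $H-A$.

We pass to smaller patches in three ways.

**Splitting.** If $H$ is a disjoint union of two graphs, each inherits the structure of a patch, and $\sigma(P)=\sigma(P_1)+\sigma(P_2)$.

**Absorbing an anchor $v$.** Delete $v$ and make all its neighbours anchors. In $H^+$ this contracts the edge $rv$, and only anchors lose degree, so the result $P'$ is a patch. Every solution of $P'$ is a solution of $P$. Hence
$$\sigma(P)\ge\sigma(P')+3t(v)-1.\tag{1}$$

**Selecting a set $S\subseteq A$.** Here $S$ must be independent and carry no tokens, and every component of $H-A$ must have a neighbour in $A\setminus S$. The new patch $P'$ has graph $H-A$, and its anchors are the outer neighbours of $A\setminus S$. In $H^+$ this deletes $S$ and contracts $A\setminus S$ into $r$, so (P1) holds.

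Keep the old tokens on $H-A$. Add $\tau$ new ones so that every outer neighbour of $S$ has a token and (P2) holds. One new token for each edge from $S$ to $H-A$ always suffices. If $I'$ is a solution of $P'$, then $I'\cup S$ is a solution of $P$. Hence
$$\sigma(P)\ge\sigma(P')+c|S|-3\tau-|A|.\tag{2}$$

### The induction

Put $g(0)=0$, $g(1)=2$, and $g(a)=a+2$ for $a\ge2$. Each increment of $g$ is 1 or 2.

**Lemma 3.** Every patch $P$ with $a$ anchors satisfies $\sigma(P)\ge g(a)$.

*Proof.* We use induction on $|H|$. The empty patch has $\sigma=0$, so assume that $H$ is nonempty. Then $a\ge1$.

*Case 1: some anchor $v$ has a token or at least two outer neighbours.* Absorb $v$ and apply (1). If $v$ has a token, then $\sigma(P)\ge g(a-1)+2\ge g(a)$. If $v$ has at least two outer neighbours, then $\sigma(P)\ge g(a+1)-1\ge g(a)$.

From now on, each anchor has no token and at most one outer neighbour.

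*Case 2: some component $D$ of $H-A$ is adjacent to only one anchor $v$.* Let $x\in D$ be the unique outer neighbour of $v$. Absorb $v$ and then $x$. The result splits into a patch on $H-D-v$ with $a-1$ anchors and a patch on $D-x$ with $d=\deg_H(x)-1$ anchors. By (P2), $d+t(x)\ge2$, so $g(d)+3t(x)\ge4$. Therefore
$$\sigma(P)\ge g(a-1)+g(d)+3t(x)-2\ge g(a-1)+2\ge g(a).$$

*Case 3: every component of $H-A$ is adjacent to at least two anchors.* For each component, choose two such anchors and join them by an edge. Let $K$ be $H[A]$ together with these edges. Contracting each component into one of its two chosen anchors shows that $K$, with the universal vertex $r$ added, is a minor of $H^+$. So $K$ is outerplanar.

Take a proper 3-colouring of $K$. Every component of $H-A$ is adjacent to anchors of two different colours, so any colour class can be selected. Select a largest class $S$. Then $|S|\ge a/3$, and $\tau\le|S|$ new tokens suffice.

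If $H-A$ is nonempty, then $\sigma(P')\ge2$ by induction, and (2) gives
$$\sigma(P)\ge 2+6|S|-a\ge a+2\ge g(a).$$
If $H-A$ is empty, then $\tau=0$, and (2) gives $\sigma(P)\ge9|S|-a\ge a+3|S|\ge g(a)$. ∎

### Proof of Theorem 2

Let $W$ be the set of vertices of degree at most 2, and let $H=G-W$. If $H$ is empty, then $G$ is a reduced path or cycle, that is, $K_2$ or $K_3$, and $\nu(G)=1$. So assume that $H$ is nonempty. It is connected, because deleting the 2-vertices leaves $G$ connected and 1-vertices are not interior to any path.

The components of $G[W]$ are paths. No 2-vertex is adjacent to a 1-vertex, since it would be a cut vertex. There are no three consecutive 2-vertices, since the outer two would separate the middle one from $H$. Thus each component of $G[W]$ is a single vertex, or an edge whose ends each have one neighbour in $H$.

Let $J$ consist of one vertex from each of these components. For $v\in V(H)$, let $t(v)$ be the number of neighbours of $v$ in $W$. Then $|W|\le2|J|$ and $t(H)\le2|J|$.

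Taking any one vertex of $H$ as the only anchor gives a patch $P$, and $\sigma(P)\ge2$ by Lemma 3. Let $I$ be a largest solution. The graph $H-I$ is nonempty, since $H$ has an edge or a token. It is connected, since $r$ has degree 1 in $H^+$. As $I$ carries no tokens, $I\cup J$ is independent and each vertex of $W\setminus J$ has a neighbour in $H-I$. So $I\cup J$ is an NSIS of $G$, and
$$c\,\nu(G)\ \ge\ |H|+2-3t(H)+c|J|\ \ge\ |H|+2+(c-6)|J|\ \ge\ |G|+2.\tag{3}$$
The last step needs only $c\ge8$. ∎

## 3. The kernel

In a connected graph with at least two vertices, *every subset of an NSIS is an NSIS*. Indeed, each vertex of an NSIS has a neighbour outside it.

**Lemma 4.** Let $G$ be connected with $|G|\ge2$, and let $J$ be an NSIS whose vertices have degree at most 2. Then some maximum NSIS contains $J$.

*Proof.* This is clear for $K_2$, so let $|G|\ge3$. Choose a maximum NSIS $I$ with $|I\cap J|$ as large as possible, and suppose that $v\in J\setminus I$. Put $j=|N(v)\cap I|$ and $I'=(I\setminus N(v))\cup\{v\}$. The set $I'$ is independent and contains more vertices of $J$ than $I$ does.

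The graph $G-I-v$ has at most $2-j$ components. Since $G-v$ is connected, each vertex of $N(v)\cap I$ has a neighbour in $G-I-v$. Hence $G-I'$ also has at most $2-j$ components. It is nonempty, so $j\le1$ and $|I'|\ge|I|$.

By the choice of $I$, the graph $G-I'$ is disconnected. Thus $j=0$ and $G-I'$ has exactly two components. Since $G-(I'\cap J)$ is connected and $I'$ is independent, some $w\in I'\setminus J$ has neighbours in both. Then $I'\setminus\{w\}$ is a maximum NSIS contradicting the choice of $I$. ∎

**Lemma 5.** Given a connected planar graph $G$ with $|G|\ge2$, one can compute in linear time a planar graph $G'$ with $\nu(G')=\nu(G)$ that is a star or is reduced.

*Proof.* We may assume $|G|\ge3$. The algorithm is:

1. Among the vertices of degree at most 2, choose a maximal independent set $S$ containing all 1-vertices.
2. Take a spanning tree of each component of $G-S$, and extend their union to a spanning tree $T$ of $G$. Let $J$ be the set of leaves of $T$ that lie in $S$.
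3. Obtain $G'$ from $G$ by contracting all bridges of $G-J$.

This takes linear time and preserves planarity. The set $J$ is an NSIS containing all 1-vertices.

Every edge of $G-J$ outside the spanning tree $T-J$ lies within a component of $G-S$, so its fundamental cycle avoids $S$. Hence all cycles of $G-J$ avoid $S$. A cycle through a 2-vertex also contains both its neighbours, and one of these three vertices is in $S$. Consequently,
$$\text{no 2-vertex of $G$ lies on a cycle of $G-J$.}\tag{4}$$

*The value of $\nu$ is preserved.* Call a vertex outside $J$ *blocked* if it has a neighbour in $J$ or is a cut vertex of $G-J$. An NSIS containing $J$ contains no blocked vertex. Both ends of a bridge of $G-J$ are blocked, because they have degree at least 2 in $G$.

Contracting an edge $uv$ with blocked ends produces a blocked vertex. This is clear if $u$ or $v$ has a neighbour in $J$. Otherwise both are cut vertices of $G-J$, each cutting off a component that avoids the other, so $G-J-\{u,v\}$ is disconnected. All other blocked vertices stay blocked.

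It follows that the NSISs containing $J$ are the same before and after the contraction. The vertices of $J$ still have degree at most 2, so $\nu$ is unchanged by Lemma 4. Contracting the bridges one at a time gives $\nu(G')=\nu(G)$.

*The result is a star or is reduced.* If $G'-J$ is a single vertex, then $G'$ is a star. Otherwise every vertex of the connected bridgeless graph $G'-J$ lies on a cycle of it.

Suppose that $u\notin J$ is a 2-vertex of $G'$. Both its edges lie on such a cycle, so $u$ is not blocked and hence did not arise by contraction. Contracting bridges creates no new cycles or parallel edges in $G-J$. Thus $u$ was already a 2-vertex of $G$ on a cycle of $G-J$, contrary to (4). So all 2-vertices of $G'$ lie in the NSIS $J$, and no set of them is a separator. ∎

### Proof of Theorem 1

Edgeless instances are trivial. If two components of $G$ contain edges, the answer is no. Otherwise every NSIS contains all isolated vertices. Delete them, and let $k'$ be $k$ minus their number.

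Apply Lemma 5 to the remaining graph. If $G'$ is a star, then $\nu(G')=|G'|-1$, which decides the instance. If $G'$ is reduced and $|G'|\ge9k'$, the answer is yes by Theorem 2. Otherwise return $(G',k')$. ∎

This completes the proof of the Kowalik–Mucha theorem.

## 4. The sharp constant

**Theorem 6.** Every reduced planar graph $G$ satisfies $\nu(G)\ge(|G|+2)/8$, and equality holds for infinitely many cubic planar graphs. Consequently, Theorem 1 holds with 8 in place of 9.

*Proof.* Take $c=8$ in the definition of $\sigma$. Put $h(0)=0$, $h(2)=4$, and $h(a)=a+1$ for all other $a$. We show by induction that every patch with $a$ anchors satisfies $\sigma(P)\ge h(a)$. The bound then follows from (3), the cases $K_2$ and $K_3$ being immediate. The kernel follows as before.

The function $h$ is nondecreasing, has increments at most 2, and agrees with $g$ on $\{0,1,2\}$. So the argument for an anchor with a token and the calculation in Case 2 remain valid. Assume that $a\ge1$ and no anchor has a token.

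**Two anchors.** Let the anchors be $y$ and $z$, with $d_y\le d_z$ outer neighbours respectively. If $d_z\ge3$, absorbing $z$ gives $\sigma(P)\ge h(4)-1=4$. So let $d_z\le2$.

If every component of $H-A$ is adjacent to $z$, select $\{y\}$. Since $h(d_z)=2d_z$, inequality (2) gives
$$\sigma(P)\ge 2d_z+8-3d_y-2\ge4.$$

Otherwise some component $D$ is adjacent only to $y$. If $d_y=1$, the calculation in Case 2 applies. If $d_y=2$, absorb $y$ and split off $D$. This leaves two nonempty patches with three anchors in total, so $\sigma(P)\ge h(1)+h(2)-1=5$.

**Any other number of anchors.** We need $\sigma(P)\ge a+1$. Cases 1 and 2 work as before, so consider Case 3, with colour classes $S_1,S_2,S_3$, some possibly empty. If $H-A$ is empty, selecting a largest class $S$ gives $\sigma(P)\ge8|S|-a\ge a+2$.

Otherwise we average over the three selections, using tokens more sparingly. When $S_i$ is selected, an outer neighbour $w$ of $S_i$ receives one new token if it becomes an anchor. If it does not, it receives $\min(j,2)$ new tokens, where $j=|N(w)\cap A|$. This preserves (P2). For $j\le2$ the tokens replace all the lost edges. For $j>2$, the vertex $w$ still has a neighbour, because its component contains a new anchor.

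Let $\tau_i$ be the number of new tokens and $a_i\ge1$ the number of new anchors when $S_i$ is selected. Consider a vertex $w\notin A$ with $j\ge1$ neighbours in $A$, and suppose that these use $q$ colours. Its contribution to $\sum_i(3\tau_i-a_i)$ is
$$3\min(j,2)-2\quad\text{if }q=1,\qquad\qquad 3q-3\quad\text{if }q\in\{2,3\}.$$
In both cases this is at most $2j$. Each anchor has at most one outer neighbour, so $\sum_i(3\tau_i-a_i)\le2a$. Summing (2) over the three selections and using $h(a_i)\ge a_i+1$ gives
$$3\sigma(P)\ \ge\ \sum_{i=1}^3\bigl(a_i+1+8|S_i|-3\tau_i-a\bigr)\ \ge\ 3+8a-2a-3a\ =\ 3(a+1).$$
This completes the induction.

**Sharpness.** We use a construction familiar from the study of maximum genus (compare [2]). Take a tree with $\ell\ge2$ leaves and $\ell-2$ internal vertices, all of degree 3. Replace each internal vertex by a triangle, with one tree edge at each corner. Replace each leaf by a copy of $K_4$ with one edge subdivided, attaching the tree edge at the subdividing vertex. The result is a connected cubic planar graph on $8\ell-6$ vertices.

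The corners of the inserted triangles and the subdividing vertices are cut vertices, so they lie in no NSIS. Among the other four vertices of a subdivided $K_4$, the only nonadjacent pair is a separator. Hence $\nu(G)\le\ell=(|G|+2)/8$. ∎

**A consequence for connected vertex cover.** Chen, Fernau, Kanj and Xia [1] proved the following for kernels that do not increase the parameter. If an NP-hard problem and its parametric dual have linear kernels with constants $\alpha$ and $\beta$, then $(\alpha-1)(\beta-1)\ge1$ unless $\mathrm P=\mathrm{NP}$. Planar Connected Vertex Cover is NP-hard [3], and its dual is Planar NSIS. So, unless $\mathrm P=\mathrm{NP}$, it has no such kernel with at most $(8/7-\varepsilon)k$ vertices for any $\varepsilon>0$. This improves the constant $9/8$ of [6].
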